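# A short proof of the Doubrov–Zelenko theorem on rank 3 distributions with 6-dimensional square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Zelenko constructed canonical frames for $(3,6,\dots)$-distributions of maximal class, on bundles of the smallest possible dimension. We give a short proof of their theorem that treats all Young diagrams at once. The bundle is the set of formal charts in which the Jacobi flag is in normal form, and the coframe is a projection of the velocity of a chart. The proof uses no moving frames of curves, no tower of prolongations and no finite-type criterion.

## 1. The theorem and its known proofs

### Statement

Let $D$ be a smooth bracket-generating distribution of rank 3 on an $n$-manifold $M$, with $D^2=D+[D,D]$ of rank 6. Let $\pi$ be the projection of $\mathbb PD^\perp\setminus\mathbb P(D^2)^\perp$ to $M$. This manifold has dimension $2n-4$ and carries the hyperplane field $\Delta_\lambda=\pi_*^{-1}(\ker\lambda)$.

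Write locally $\Delta=\ker\alpha$, and put $\sigma(a,b)=\alpha([a,b])$ on $\Delta$. The kernel $C$ of $\sigma$ is a line field (Lemma 1), and by definition $[C,\Delta]\subset\Delta$. The *Jacobi flag* is
$$J^0=\pi_*^{-1}D,\qquad J^{i+1}=J^i+[C,J^i],\qquad J^{-1-i}=(J^i)^\angle\qquad(i\ge0),$$
where $\angle$ is the $\sigma$-orthogonal complement in $\Delta$.

Fix $k\ge2$ and $l\ge0$ with $n=2k+l+2$, and put $m=k+l-1$. Let $W$ be the open set of points near which the $J^i$ are subbundles with
$$\operatorname{rank}J^i/J^{i-1}=2\ \ (1\le i<k),\qquad \operatorname{rank}J^i/J^{i-1}=1\ \ (k\le i\le m),\qquad J^m=\Delta .$$
The distribution is *of maximal class and type $(k,l)$* if generic points belong to $W$. On $W$ we have $J^i=\Delta$ for $i\ge m$ and $J^i=C$ for $i<-m$. As in [DZ1], $N$ is the leaf space of $C$ in a small flow box in $W$.

Next we define the algebra in the theorem. Let $r=2k+l-1$, and let $V$ have basis $e_1,\dots,e_r,f_1,\dots,f_r$. Give $V$ the symplectic form with $\sigma(e_i,f_{r+1-i})=(-1)^i$ and all other pairs of basis vectors orthogonal. Define $X\in\mathfrak{sp}(V)$ by
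$$Xe_i=e_{i+1},\qquad Xf_i=f_{i+1}\quad(i<r),\qquad Xe_r=Xf_r=0 .$$
Grade $V=\bigoplus_{|i|\le m}V_i$ by $e_i\in V_{i-k-l}$ and $f_i\in V_{i-k}$, and put $V^{(i)}=\bigoplus_{j\le i}V_j$.

The *flat curve* is the curve of flags $t\mapsto e^{tX}V^{(\bullet)}$. Its infinitesimal symmetries are the elements of $\mathfrak{csp}(V)$ tangent to it. If $\mathfrak p\subset\mathfrak{gl}(V)$ is the stabilizer of $V^{(\bullet)}$, they form the algebra
$$\mathfrak s=\{A\in\mathfrak{csp}(V):\ e^{-tX}Ae^{tX}\in\mathbb RX+\mathfrak p\ \text{ for all }t\}.$$
Let $\mathfrak h=V\oplus\mathbb R\eta$ be the Heisenberg algebra, $[v,v']=\sigma(v,v')\eta$, with $V$ in degree $-1$ and $\eta$ in degree $-2$. Let $\mathfrak G_{k,l}$ be the Tanaka prolongation of $(\mathfrak h,\mathfrak s)$.

**Theorem** (Doubrov–Zelenko [DZ1]).

1. *The algebra $\mathfrak G_{k,l}$ is finite-dimensional.*
2. *Every $D$ of maximal class and type $(k,l)$ has a natural fibre bundle $Q$ over $N$, of dimension $\dim\mathfrak G_{k,l}$, with a canonical frame. Two such distributions are locally equivalent if and only if their frames are.*
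3. *There is a distribution of maximal class and type $(k,l)$ whose algebra of infinitesimal symmetries is $\mathfrak G_{k,l}$.*

As in [DZ1], the frame is canonical once certain linear complements, depending only on $(k,l)$, have been fixed.

### Previous proofs

The case $n=6$ is due to Bryant [Br]. The proof in [DZ1] has three stages.

- It normalizes moving frames of curves of flags. Rectangular and non-rectangular diagrams are treated separately, and the latter require a binomial determinant.
- It develops a prolongation theory for the resulting non-principal bundles.
- It computes $\mathfrak s$, and proves finiteness using the Kobayashi–Nagano theorem and secant varieties.

The papers [DZ2, DZ3] turn the first two stages into general theories that apply in any rank.

Recent work offers a more direct route. Day, Doubrov and Zelenko showed that in rank 2 the analogue of $W$ has constant Tanaka symbol [DDZ1]. In rank 3 they view $W$ as a filtered manifold whose symbol, the *Jacobi–Tanaka algebra*, is determined by $(k,l)$, and they note that Tanaka theory applies [DDZ2]. Their treatment draws on involutivity relations for the flag and on adapted frames from [DZ3].

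On that route the frame comes from the Tanaka–Morimoto tower of bundles [Ta, Mo, DZ4]. Finiteness comes from Tanaka's reduction theorem and Spencer's rank-one criterion, as extended in [DZ4] to symbols not generated in degree $-1$.

### What is new

The theorem and the filtered viewpoint are due to the authors above. The contribution here is a complete proof that needs none of the general theories just listed.

- **The symbol (§2).** With widely spaced weights, constancy of the symbol follows from the self-duality of the flag and the choice of two vectors.
- **Finiteness (§3).** It follows from one identity in the enveloping algebra of $\mathfrak h$. The algebra $\mathfrak s$ is never computed.
- **The frame (§4).** A single variation formula gives both the bundle and its coframe.

Beyond elementary Lie theory, we quote only the classical description of polynomial contact vector fields, stated in §3. It serves to translate the definition of $\mathfrak G_{k,l}$. The explicit description of $\mathfrak G_{k,l}$ in [DZ1, §1.5] is separate from the Main Theorem of that paper, and we neither use nor reprove it.

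## 2. The symbol

Let $\mathfrak n$ be a graded nilpotent Lie algebra with a homogeneous basis $L_a$, positive integer weights $w_a$, and structure constants $\kappa_{ab}^c$. A *filtered manifold of type $\mathfrak n$* is a manifold with subbundles $0=F_0\subset F_1\subset\cdots$ of its tangent bundle that has an *adapted frame* $Y_a$ near each point. This means
$$F_w=\langle Y_a:w_a\le w\rangle,\qquad [Y_a,Y_b]\equiv\sum_c\kappa_{ab}^cY_c \pmod{F_{w_a+w_b-1}}.\tag{1}$$
The *model* is the simply connected group $G$ of $\mathfrak n$, with the left-invariant frame $L_a$.

For our problem we take
$$\mathfrak n=\mathbb RX\ltimes\mathfrak h,\qquad [X,v]=Xv,\quad [X,\eta]=0 .$$
Put $\nu=3m+1$. Give $X$ weight $1$, give $V_i$ weight $\nu+i$, and give $\eta$ weight $2\nu$. Accordingly, filter $TW$ by
$$F_w=J^{w-\nu}\quad(1\le w<2\nu),\qquad F_w=TW\quad(w\ge2\nu).$$
Let $\mathcal K=\ker\pi_*$.

**Lemma 1.** *The kernel $C$ is a line field in $J^0$, and $J^{-1}=C\oplus\mathcal K$. On $W$ we have $[C,J^i]\subset J^{i+1}$ for all integers $i$.*

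*Proof.* In coordinates, $\alpha=\sum p_i\,dq^i$ with $p\in D_q^\perp$. A vertical vector $a$ is a variation $\dot p\in D_q^\perp/\mathbb Rp$, and $\sigma(a,b)=-\dot p(\pi_*b)$. So $\mathcal K^\angle=J^0$ and $\mathcal K\cap C=0$.

On $J^0/\mathcal K=D_q$ the form $\sigma$ equals $p([\cdot,\cdot])$. This is nonzero, so its kernel is a line. The space $C\subset \mathcal K^\angle$ injects into that line, and $C\ne0$ because $\Delta$ has odd rank. Hence $C$ is a line and $J^{-1}=\mathcal K^{\angle\angle}=C\oplus\mathcal K$.

Let $Z$ be a local generator of $C$, and let $a,b$ be sections of $\Delta$ with $\sigma(a,b)=0$. Then $[Z,[a,b]]\in\Delta$, so the Jacobi identity gives
$$\sigma([Z,a],b)+\sigma(a,[Z,b])=0.\tag{2}$$

The inclusion $[C,J^i]\subset J^{i+1}$ holds by definition for $i\ge0$. It holds for $i=-1$ because vertical fields preserve $J^0$. For $i\le-2$, apply (2) to $a\in J^i$ and $b\in J^{-2-i}$. The second term vanishes, so $[Z,a]\in(J^{-2-i})^\angle=J^{i+1}$. ∎

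**Proposition 2.** *$(W,F)$ is a filtered manifold of type $\mathfrak n$. Locally, the isomorphisms between two such filtered manifolds are exactly the lifts of equivalences of the distributions.*

*Proof.* Put $E_i=J^i/J^{i-1}$ and $E=\bigoplus_{|i|\le m}E_i$. The form $\sigma$ pairs $E_i$ perfectly with $E_{-i}$. Declaring all other pairs of summands orthogonal makes $E$ a symplectic bundle. The bracket with $Z$ induces bundle maps $Z\colon E_i\to E_{i+1}$. They are skew-adjoint by (2), and surjective for $i\ge0$.

Since $E_0$ has rank 2 and $E_k$ has rank at most 1, there is a local frame $y,z$ of $E_0$ with $Z^ky=0$ and $\sigma(y,z)=1$. By surjectivity and a count of ranks,
$$y,Zy,\dots,Z^{k-1}y,\qquad z,Zz,\dots,Z^mz$$
is a frame of $E_{\ge0}$. Complete it by the frame of $E_{<0}$ dual to that of $E_{>0}$.

In this frame the matrices of $\sigma$ and of $Z|_{E_{\ge0}}$ depend only on $(k,l)$. By skew-adjointness, so does the matrix of $Z|_{E_{<0}}$. The same recipe applies to $(V,\sigma,X)$. We therefore get a smooth local identification of $(E,\sigma,Z)$ with $(V,\sigma,X)$ that preserves degrees.

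Lift a basis of each $V_i$ to sections of $J^i$. Add $Z$, and a field $\tilde\eta$ with $\alpha(\tilde\eta)=1$. We check (1) for this frame, with lifts $a\in J^i$ and $b\in J^j$.

- For $[Z,a]$, the condition is the identification of $Z$ with $X$.
- For $[a,b]$ with $i+j<0$, we have $[a,b]\in\Delta=F_{\nu+m}\subset F_{2\nu+i+j-1}$, by the choice of $\nu$.
- For $[a,b]$ with $i+j=0$, we have $[a,b]\equiv\sigma(a,b)\tilde\eta$ modulo $\Delta=F_{2\nu-1}$.
- In the remaining cases the congruence is modulo $TW$.

An equivalence of distributions clearly lifts to an isomorphism. Conversely, an isomorphism preserves $J^0$ and hence its Cauchy characteristic. That characteristic is $\mathcal K$, because the bracket $\Lambda^2D\to D^2/D$ is injective. So the isomorphism locally covers a diffeomorphism of the bases, which matches the distributions. It is the lift of this diffeomorphism because $\ker\lambda=\pi_*\Delta_\lambda$. ∎

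## 3. Symmetries of the model

Let $\mathfrak g$ be the Lie algebra of vector fields on $G$ that preserve the filtration and are polynomial in exponential coordinates.

**Proposition 3.** *The algebra $\mathfrak g$ is finite-dimensional and isomorphic to $\mathfrak G_{k,l}$. Every vector field on a connected open subset of $G$ that preserves the filtration is the restriction of an element of $\mathfrak g$.*

*Proof.* **Reduction to contact fields.** Let $H=\exp\mathfrak h$, and regard elements of $\mathfrak h$ as left-invariant fields on $H$. Write points of $G$ as $h\exp(tX)$ with $h\in H$; this change of coordinates is polynomial in both directions. The proper nonzero members of the filtration become
$$C=\langle\partial_t\rangle,\qquad J^i=C\oplus e^{tX}V^{(i)}.$$

A field preserving $C$ and $J^m$ is locally $\xi+\tau(h,t)\partial_t$, where $\xi$ is a contact field on $H$. Write $\xi=\chi\eta+b$, with $\chi$ a real function and $b$ a $V$-valued function. Define $A_\xi\colon H\to\mathfrak{gl}(V)$ by $A_\xi v=[v,\xi]$. The contact condition says that $v\chi=\sigma(b,v)$, and then $A_\xi v=v(b)$. So $\chi$ determines $\xi$, and
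$$v'v\chi=\sigma(A_\xi v',v)\qquad(v,v'\in V).\tag{3}$$
Skew-symmetrizing (3) shows that $A_\xi$ takes values in $\mathfrak{csp}(V)$.

Now
$$[e^{tX}v,\ \xi+\tau\partial_t]\equiv(A_\xi-\tau X)e^{tX}v\pmod{\partial_t}.$$
So the field preserves all $J^i$ exactly when $e^{-tX}A_\xi e^{tX}-\tau X\in\mathfrak p$. The condition that such a $\tau$ exist is polynomial in $t$, so it holds on an interval exactly when $A_\xi$ takes values in $\mathfrak s$. As $X\notin\mathfrak p$, the function $\tau$ is then unique, linear in $A_\xi$ and polynomial in $t$.

Thus projection to $H$ identifies local symmetries of $G$ with contact fields $\xi$ for which $A_\xi$ is $\mathfrak s$-valued. This identification respects brackets.

**Finiteness.** Take such a $\xi$. If $v\in e^{tX}V^{(-1)}$, then $A_\xi v$ lies in $e^{tX}V^{(0)}=(e^{tX}V^{(-1)})^\angle$. By (3),
$$v^2\chi=0 .$$
As $t$ varies, these vectors $v$ span $V$: their span is $X$-invariant, and it contains $e_1$ and $f_1$ because $k\ge2$. Choose a basis $v_1,\dots,v_{2r}$ among them, ordered and scaled so that $[v_1,v_2]=\eta$.

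Let $U=\bigoplus U_d$ be the enveloping algebra of $\mathfrak h$, graded with $V\subset U_1$. Let $I$ be the left ideal generated by the $v_i^2$, so that $I\chi=0$. The identity
$$v_1^3v_2^2=v_2^2v_1^3+6\eta\,v_2v_1^2+6\eta^2v_1$$
gives $\eta^2v_1\in I$. Likewise $\eta^2v_2\in I$. Hence
$$\eta^3=v_1\eta^2v_2-v_2\eta^2v_1\in I.$$

The quotient $U/\eta U$ is the polynomial ring in the $v_i$, so $U_d\subset I+\eta U_{d-2}$ for $d>2r$. Applying this three times gives $U_d\subset I$ for $d>2r+4$.

By homogeneity, a partial derivative of order $d$ in exponential coordinates is a combination of elements of $U_{\ge d}$ with polynomial coefficients. So $\chi$ is a polynomial of degree at most $2r+4$. This proves that $\dim\mathfrak g<\infty$ and that every local symmetry lies in $\mathfrak g$. (A general polynomiality theorem of this kind is proved in [AL].)

**Identification.** We use the following classical fact ([Ta, §6], [Ya, §2]).

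> The polynomial contact fields on $H$, graded by the Heisenberg dilations, form the universal Tanaka prolongation $\bigoplus_{j\ge-2}\mathfrak c_j$ of $\mathfrak h$. The negative part consists of the right-invariant fields, and $\xi\mapsto -A_\xi$ identifies $\mathfrak c_0$ with $\mathfrak{csp}(V)$.

By definition, $\mathfrak G_{k,l}$ is then the graded subalgebra with components
$$\mathfrak G_j=\mathfrak c_j\ \ (j<0),\qquad \mathfrak G_0=\mathfrak s,\qquad \mathfrak G_j=\{\xi\in\mathfrak c_j:[\mathfrak c_{-1},\xi]\subset\mathfrak G_{j-1}\}\ \ (j>0).$$

For $\xi\in\mathfrak c_j$ the polynomial $A_\xi$ is homogeneous of degree $j$. Left- and right-invariant fields commute, so $A_{[\rho,\xi]}=\rho(A_\xi)$ for $\rho\in\mathfrak c_{-1}$. Only constants are killed by all of $\mathfrak c_{-1}$. Hence, for $j>0$, the function $A_\xi$ vanishes modulo $\mathfrak s$ if and only if every $A_{[\rho,\xi]}$ does.

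By induction on $j$, $A_\xi$ is $\mathfrak s$-valued exactly when $\xi\in\mathfrak G_j$. So $\mathfrak g\cong\mathfrak G_{k,l}$. ∎

## 4. The frame

In this section $\mathfrak n$ may be any graded nilpotent Lie algebra, and $\mathfrak g$ is the algebra of polynomial symmetries of its model.

**Proposition 4.** *Suppose $\dim\mathfrak g<\infty$. Every filtered manifold $(W,F)$ of type $\mathfrak n$ has a natural fibre bundle $\varpi\colon Q\to W$ with a canonical coframe $\omega\colon TQ\to\mathfrak g$. Isomorphisms of filtered manifolds lift to diffeomorphisms preserving $\omega$. Conversely, every local diffeomorphism preserving $\omega$ locally covers an isomorphism.*

This is a form of the Tanaka–Morimoto theorem, and we prove it directly. The method combines normal forms in the style of Poincaré and Chern–Moser [CM] with the tautological form on formal charts [GK]. Compare the moving frames of [OP]. Steps 1 and 2 are familiar from the theory of privileged coordinates [Be].

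*Proof.* **Notation.** Identify $G$ with $\mathfrak n$ by exponential coordinates $x_a$. Give $x_a$ and $dx_a$ degree $w_a$, and give $\partial/\partial x_a$ degree $-w_a$. Then $L_a$ has degree $-w_a$. A matrix $B$ of functions has degree $j$ if each $B_{ab}$ has degree $j+w_b-w_a$. Degrees add under matrix multiplication.

For formal series of any of these kinds, a subscript $j$ denotes the part of degree $j$. The *order* is the lowest degree present, and $O(j)$ denotes a series of order at least $j$.

We write frames as columns, so $(BL)_a=\sum_bB_{ab}L_b$. Let $B^+$ be the part of $B$ formed by the entries with $w_b>w_a$. Two frames $Y$ and $PY$ define the same filtration exactly when $P^+=0$.

A *chart* at $\lambda\in W$ is the infinite jet at $0$ of a local diffeomorphism $\varphi\colon(\mathfrak n,0)\to(W,\lambda)$. Call it *admissible* if $\varphi^*F$ is defined by a formal frame $(1+B)L$ with $B=O(1)$.

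In that case, solving degree by degree, we factor $1+B=P(1+u)$ with $P^+=0$ and
$$u=u^+=O(1).$$
So $\varphi^*F$ is defined by the frame $(1+u)L$. The matrix $u=u(\varphi)$ is unique, by uniqueness of block triangular factorization.

**Step 1: admissible charts exist.** Take a local adapted frame $Y$, and put
$$\varphi_\lambda(x)=\exp\Big(\sum x_aY_a\Big)(\lambda).$$
This depends smoothly on $\lambda$. Let $\theta^c$ be the coframe dual to $\varphi_\lambda^*Y$, and let $K_{ab}^c$ be the structure functions of $\varphi_\lambda^*Y$. By (1),
$$K_{ab}^c=\kappa_{ab}^c+O(w_c-w_a-w_b+1).$$

For $R=\sum x_a\,\partial/\partial x_a$ we have $\theta^c(R)=x_c$. Cartan's formula gives
$$\mathcal L_R\theta^c=dx_c-\sum_{a,b}K_{ab}^c\,x_a\theta^b .$$
The operator $\mathcal L_R$ multiplies a 1-form with coefficients of ordinary degree $d$ by $d+1$. So this equation determines the Taylor series of $\theta$ recursively in $d$.

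The coframe $\bar\theta$ dual to $L$ satisfies the same equation with $\kappa$ in place of $K$. Induction on $d$ gives $\theta^c=\bar\theta^c+O(w_c+1)$. Hence $\varphi_\lambda$ is admissible.

**Step 2: all admissible charts.** Let $\operatorname{Aut}\mathfrak n$ be the group of graded automorphisms. Regard a formal vector field also as a formal map $\mathfrak n\to\mathfrak n$. We claim that the admissible charts at $\lambda$ are exactly
$$\varphi_\lambda\circ g\circ(\mathrm{id}+\xi),\qquad g\in\operatorname{Aut}\mathfrak n,\quad \xi=\xi_1+\xi_2+\cdots,\tag{4}$$
where $\xi$ is a formal vector field of positive order. These charts are admissible, because $g$ preserves degrees and the model filtration, while $\mathrm{id}+\xi$ does not change lowest terms. The chart determines $g$ and $\xi$.

For the converse, we first describe order intrinsically. In any admissible chart, the order of a formal function $f$ is the least sum $s_1+\dots+s_q$ such that $(S_1\cdots S_qf)(0)\ne0$ for some sections $S_i$ of $F_{s_i}$. Indeed, $S_i=O(-s_i)$, so no sum smaller than the order can occur. If $f_j$ is the lowest term of $f$, some product of the $L_a$ of total weight $j$ takes $f_j$ to a nonzero constant. The corresponding product of the fields $((1+u)L)_a$ then attains the sum $j$.

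Therefore the transition map $\psi$ between two admissible charts preserves orders, and so does its inverse. Thus $\psi=g\circ(\mathrm{id}+\xi)$, where $g$ is a degree-preserving polynomial diffeomorphism and $\xi=O(1)$.

We have $\psi^*((1+u)L)=P(1+u')L$ with $P^+=0$. Taking lowest terms gives
$$g^*L_a=\sum_{w_b=w_a}P_{ab}(0)L_b .$$
So $g$ fixes $0$ and preserves the space of left-invariant fields of each weight. Hence $g\in\operatorname{Aut}\mathfrak n$.

**Step 3: the variation formula.** For a formal vector field $\zeta$, define a matrix $\mu(\zeta)$ by $[\zeta,L]=\mu(\zeta)L$, and put $\delta\zeta=\mu(\zeta)^+$. The linear map $\delta$ preserves degrees. Its kernel on polynomial fields is $\mathfrak g$, which is therefore graded: $\mathfrak g=\bigoplus\mathfrak g_j$.

Let $\varphi_s$ be a family of admissible charts whose Taylor coefficients are smooth in $s$. The base point may move. The *velocity* of the family is the formal field $\zeta=(d\varphi_s)^{-1}\dot\varphi_s$. We claim that, for any integer $j$,
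$$\zeta=O(j)\quad\Longrightarrow\quad \dot u=\delta\zeta_j+O(j+1).\tag{5}$$

Write $(1+u)L=P\,\varphi_s^*Y$ with $P^+=0$. Differentiate, using $\frac{d}{ds}\varphi_s^*Y=[\zeta,\varphi_s^*Y]$. This gives
$$\dot u+T(1+u)=\zeta(u)+(1+u)\mu(\zeta),\qquad T=(\zeta(P)-\dot P)P^{-1}.$$
The right side is $\mu(\zeta_j)+O(j+1)$.

Since $T^+=0$, the matrices $\dot u$ and $T$ occupy disjoint entries. As $u=O(1)$, the left side has the same lowest term as $\dot u+T$. So $\dot u+T=\mu(\zeta_j)+O(j+1)$, and taking the $+$ part proves (5).

**Step 4: the bundle.** We make two choices that depend only on $\mathfrak n$.

- For $j\ge1$, choose a complement $\mathcal N_j$ to the image of $\delta$ in the finite-dimensional space of matrices $B=B^+$ of degree $j$. Put $\mathcal N_j=0$ for $j\le0$.
- For each $j$, choose a projection of the vector fields of degree $j$ onto $\mathfrak g_j$. Since $\dim\mathfrak g<\infty$, these add up to a projection $\operatorname{pr}$ of all formal fields onto $\mathfrak g$.

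Call an admissible chart *normal* if $u_j\in\mathcal N_j$ for all $j$. Let $Q$ be the set of normal charts, and put $\varpi(\varphi)=\varphi(0)$.

For $j\ge1$, the family $\varphi_\lambda\circ g\circ(\mathrm{id}+\xi_{<j}+s\,\xi_{\ge j})$ has velocity $\xi_j+O(j+1)$. Integrating (5) over $0\le s\le1$ gives
$$u_j\big(\varphi_\lambda\circ g\circ(\mathrm{id}+\xi)\big)=u_j\big(\varphi_\lambda\circ g\circ(\mathrm{id}+\xi_{<j})\big)+\delta\xi_j .$$
So, given $\lambda$, $g$ and $\xi_{<j}$, exactly one $\xi_j$ with prescribed $\operatorname{pr}\xi_j$ achieves $u_j\in\mathcal N_j$. It depends smoothly on these data. Over the domain $\Omega$ of $Y$, formula (4) therefore gives a bijection
$$\varpi^{-1}(\Omega)\to\Omega\times\operatorname{Aut}\mathfrak n\times\mathfrak g_{>0},\qquad\varphi\mapsto(\lambda,g,\operatorname{pr}\xi).$$

Every Taylor coefficient of $\varphi$ is a smooth function of these parameters. Conversely, the parameters are smooth functions of finitely many Taylor coefficients. So these bijections are smoothly compatible and make $Q$ a fibre bundle, whose dimension does not depend on $W$. It also follows that a curve in $Q$ is smooth exactly when its Taylor coefficients are, and that a tangent vector is determined by its velocity $\zeta$.

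**Step 5: the coframe.** On a tangent vector of $Q$ with velocity $\zeta$, define
$$\omega=\operatorname{pr}\zeta .$$
This is a smooth $\mathfrak g$-valued 1-form.

Suppose $\zeta\ne0$, and let $\zeta_j$ be its lowest term. By (5), $\delta\zeta_j=\dot u_j\in\mathcal N_j$. Hence $\delta\zeta_j=0$, that is, $\zeta_j\in\mathfrak g_j$. So
$$\zeta\text{ and }\operatorname{pr}\zeta\text{ have the same lowest term.}\tag{6}$$
In particular, $\omega$ is injective on each tangent space.

Now take $W=G$ and $\zeta\in\mathfrak g$. The jets at $0$ of the local flow of $\zeta$ are charts with $u=0$. They form a curve in $Q$ through the identity chart, with velocity $\zeta$. So $\omega$ is onto at that chart, and $\dim Q=\dim\mathfrak g$. This equality then holds for every $W$, so $\omega$ is always a coframe.

**Step 6: equivalence.** An isomorphism $\Phi$ of filtered manifolds acts on charts by $\varphi\mapsto\Phi\circ\varphi$. This preserves $u$ and velocities, so it preserves $Q$ and $\omega$.

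Conversely, $\omega$ determines the fibres of $\varpi$ and the filtration:
$$\ker\varpi_*=\omega^{-1}(\mathfrak g_{\ge0}),\qquad F_w=\varpi_*\,\omega^{-1}(\mathfrak g_{\ge-w}).$$
To see this, note that $\varpi_*$ sends a vector with velocity $\zeta$ to $d\varphi(\zeta(0))$. Fields that are $O(0)$ vanish at $0$, and vertical velocities are $O(0)$ by (4). With (6), this gives the first equality.

Since $u(0)=0$, the differential $d\varphi$ at $0$ maps $\langle\partial/\partial x_a:w_a\le w\rangle$ onto $F_w$. So (6) gives the inclusion $\supset$ in the second equality. Equality follows from (6) because $\mathfrak g_{-w_a}$ contains the right-invariant field equal to $\partial/\partial x_a$ at $0$.

Hence a local diffeomorphism preserving $\omega$ locally descends to the bases and preserves the filtrations. ∎

## 5. Proof of the theorem

Part 1 is contained in Proposition 3.

For part 2, Propositions 2, 3 and 4 give a natural bundle $Q\to W$ with a $\mathfrak G_{k,l}$-valued coframe that solves the equivalence problem for $D$. A fixed basis of $\mathfrak G_{k,l}$ turns it into a frame. Over a small flow box $\Omega\cong N\times(0,1)$ the bundle is trivial, so $Q|_\Omega\to\Omega\to N$ is a fibre bundle. It is natural because equivalences preserve $C$.

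For part 3, let $M_0=G/\exp V^{(-1)}$, with projection $\beta\colon G\to M_0$. The tangent space at the base point is $\mathbb RX\oplus V_{\ge0}\oplus\mathbb R\eta$, of dimension $n$.

The abelian subalgebra $V^{(-1)}$ normalizes the subspace $\mathbb RX\oplus V^{(0)}$. So the left-invariant distribution $J^0$ on $G$ descends to a $G$-invariant distribution $D_0$ on $M_0$. At the base point,
$$D_0=\mathbb RX\oplus V_0,\qquad D_0^2=\mathbb RX\oplus V_0\oplus V_1\oplus\mathbb R\eta .$$
These have dimensions 3 and 6. The distribution is bracket-generating because $V_i=X^iV_0$ for $i\ge0$.

Define $\iota\colon G\to\mathbb PD_0^\perp$ by sending $g$ to the annihilator of the hyperplane $\beta_*J^m_g$. This map is $G$-equivariant and satisfies $\pi\circ\iota=\beta$. At the base point, $D_0^\perp=(V_{>0}\oplus\mathbb R\eta)^*$. Let $\eta^*$ denote the $\eta$-coordinate on $\mathfrak n$. For $v\in V^{(-1)}$, the point $\iota(\exp v)$ is represented on $V_{>0}\oplus\mathbb R\eta$ by
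$$\eta^*\circ\operatorname{Ad}_{\exp(-v)}=\eta^*-\sigma(v,\cdot).$$

The form $\sigma$ pairs $V^{(-1)}$ perfectly with $V_{>0}$. So $\iota$ maps this fibre of $\beta$ diffeomorphically onto the affine chart $\{p(\eta)\ne0\}$. By equivariance, $\iota$ is a diffeomorphism of $G$ onto an open subset of $\mathbb PD_0^\perp\setminus\mathbb P(D_0^2)^\perp$ that is dense in every fibre.

By construction, $\iota$ carries $J^m$ to $\Delta$ and $J^0$ to $\pi_*^{-1}D_0$. These two distributions determine $C$ and all the $J^i$, by the same formulas on both sides. So $\iota$ carries the flag of $G$ to the Jacobi flag of $D_0$. Thus $D_0$ has maximal class and type $(k,l)$.

Finally, apply Proposition 2 to local flows. Since the fibres of $\beta$ are connected, lifting identifies the infinitesimal symmetries of $D_0$ on any connected open set with those of the filtration on its preimage in $G$. By Proposition 3, these form the algebra $\mathfrak G_{k,l}$. ∎
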